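\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\sc #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\textbf{Symmetrization for the restricted fractional Laplacian\\
by a single test function}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the concentration comparison theorem of Sire,
V\'azquez and Volzone for the equation $(-\Delta)^{\sigma/2}v+B(v)=f$ with
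zero exterior values, concave $B$ and integrable $f$. The solution is projected
in $L^2$ onto a convex set generated by the rearrangements of the symmetrized
solution, and the remainder is used as a test function. No extension problem,
regularity theory or differentiation along level sets is needed. We also
recover the case of equality, the parabolic comparison and the fractional
Faber--Krahn inequality.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of
Sire, V\'azquez and Volzone \cite[Theorem 4.1]{SVV}. We first recall the
problem, the proofs that are available, and the origin of the idea that we use.

\head{The operator} For $0<\sigma<2$, the fractional Laplacian is
\[
(-\Delta)^{\sigma/2}u(x)=\mathrm{P.V.}\int_{\R^N}(u(x)-u(y))K(x-y)\,dy,
\qquad K(z)=c_{N,\sigma}|z|^{-N-\sigma}.
\]
Its \emph{restricted} version on an open set $\Omega$ is obtained by applying
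this formula to functions that vanish outside $\Omega$.

\head{Symmetrization} Talenti \cite{Ta} bounded the rearrangement $v^\#$ of the
solution of a second-order Dirichlet problem pointwise by the solution $V$ of
a radial problem in a ball of the same volume. For fractional operators the
pointwise bound is false \cite{FV}. What remains true is that $v^\#$ has no more
mass than $V$ in each centered ball. Such a \emph{comparison of concentrations}
can be carried over to parabolic equations by implicit time discretization,
following V\'azquez \cite{Va}.

\head{Earlier proofs} The first fractional results \cite{dBV,VV} concern the
spectral operator and the whole space. Like \cite{SVV}, they apply Steiner
symmetrization to the Caffarelli--Silvestre extension \cite{CS}. The proof in
\cite{SVV} uses a second-order differentiation formula for rearrangements to
reach a differential inequality in two variables. It then lifts the exterior
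datum and concludes by the strong maximum principle and Hopf's lemma.

Later proofs, written for linear equations, avoid the extension and start from
the Riesz rearrangement inequality. Ferone and Volzone \cite{FV} test the
equation with truncations of the solution, shrink the truncation to one level,
and use hypergeometric functions to recognize a fractional Laplacian in
dimension $N+2$. The work closest to ours is that of Ferone, Piscitelli and
Volzone \cite{FPV}, which covers very general kernels. There the limit in the
truncation is handled by a nonlocal coarea formula, and it is followed by a
contradiction argument for the resulting radial inequality. In another
direction, Galiano \cite{Ga} obtains norm comparisons for integrable kernels by
iteration, and Ba\~nuelos and M\'endez-Hern\'andez \cite{BM} compare killed
L\'evy processes by approximation and the Brascamp--Lieb--Luttinger inequality.

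\head{Projections as test functions} Testing an equation with $v-Pv$, where $P$
projects onto a closed convex set, is the idea behind the invariance criteria
of Brezis \cite{Br} and Ouhabaz \cite{Ou}. Besson \cite{Be} placed Schwarz
symmetrization within the theory of dominated linear semigroups of Hess,
Schrader and Uhlenbrock \cite{HSU}, and Lenz, Schmidt and Wirth \cite{LSW}
connected that theory with Ouhabaz's criterion. Convex hulls of rearrangements
are classical as well, see Ryff \cite{Ry}. Our contribution is to notice that
one such projection gives the comparison theorem directly, nonlinear term
included.

\section{Outline of the results}

\noindent{\sc Elliptic equations.} The usual way to prove $v\le V$ is to test
with $(v-V)_+$, which is $v$ minus its projection onto $\{g:g\le V\}$. We
replace this set by the closed convex hull of $\{g\ge0:g^\#\le V\}$, and call
the remainder $\psi$. Testing the equation for $v$ with $\psi$, and that for
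$V$ with $\psi^\#$, gives $\psi=0$. The argument is contained in
Lemma~\ref{lem} and Proposition~\ref{prop}. It uses the same geometric input as
\cite{FV,FPV}, but it replaces both the passage to a single level set and the
analysis of a radial inequality. No smoothness of $\Omega$, $f$ or $B$ is
required.

\head{Consequences} The case of equality is treated in Section~\ref{sec:eq},
the fractional heat equation in Section~\ref{sec:par}, and the Faber--Krahn
inequality in Section~\ref{sec:fk}. None of this is needed for the main theorem.

\head{Preliminaries and notation} Functions given on $\Omega$ are extended by
zero, $\ip gh=\int_{\R^N}gh$, and $D_r=\{|x|<r\}$. We write $E^\#$ for the
centered ball with the same measure as $E$, and set $(\R^N)^\#=\R^N$. If
$g\ge0$ and $|\{g>t\}|<\infty$ for all $t>0$, then $g^\#$ is defined by
$\{g^\#>t\}=\{g>t\}^\#$. We call $g$ \emph{rearranged} if $g=g^\#$.
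Rearrangement preserves order and distribution functions. Also
$\gamma(g)^\#=\gamma(g^\#)$ if $\gamma$ is continuous and nondecreasing with
$\gamma(0)=0$.

For $g\ge0$ and $G$ rearranged, we write $g\prec G$ if
\begin{equation}\label{prec}
\int_E g\le\int_{E^\#}G\qquad\text{for all sets $E$ of finite measure.}
\end{equation}
Equivalently, $\int_{D_r}g^\#\le\int_{D_r}G$ for all $r$, which is the relation
$g^\#\prec G$ of \cite{SVV}. Integrating \eqref{prec} over the sets
$E=\{\psi>t\}$, we get
\begin{equation}\label{cake}
g\prec G\quad\Longrightarrow\quad \ip g\psi\le\ip G{\psi^\#}
\quad\text{for }\psi\ge0 .
\end{equation}

Put $I_r(g,\psi)=\iint_{|x-y|<r}g(x)\psi(y)\,dx\,dy$. The only rearrangement
inequalities that we quote are those of Hardy--Littlewood and Riesz
\cite[Theorems 3.4 and 3.7]{LL}: for nonnegative $g,\psi$ as above and $r>0$,
\begin{equation}\label{HLR}
\ip g\psi\le\ip{g^\#}{\psi^\#},\qquad I_r(g,\psi)\le I_r(g^\#,\psi^\#).
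\end{equation}
The first one is sharp (see Appendix I). That is, if $V\in L^2$ is rearranged
and $0\le\psi\in L^2$, then
\begin{equation}\label{sharp}
\sup\{\ip g\psi:\ g\ge0,\ g^\#\le V\}=\ip V{\psi^\#}.
\end{equation}

\section{The elliptic problem with absorption}\label{sec:ell}

Let $\Omega\subset\R^N$ be a bounded open set, or $\Omega=\R^N$. Let
$B:[0,\infty)\to[0,\infty)$ be continuous and concave, with $B(0)=0$. Such a
function is nondecreasing. We allow $B\equiv0$ if $\Omega$ is bounded, and take
$B$ strictly increasing if $\Omega=\R^N$. For $f\ge0$ and a rearranged function
$F$ on $\Omega^\#$, we consider the problems
\begin{align}
(-\Delta)^{\sigma/2}v+B(v)&=f\quad\text{in }\Omega,
 & v&=0\quad\text{outside }\Omega,\label{P}\\
(-\Delta)^{\sigma/2}V+B(V)&=F\quad\text{in }\Omega^\#,
 & V&=0\quad\text{outside }\Omega^\#.\label{Ps}
\end{align}

\subsection{The energy}

We set
\[
\E(u,w)=\frac12\iint(u(x)-u(y))(w(x)-w(y))K(x-y)\,dx\,dy,\qquad \E(u)=\E(u,u),
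\]
and let $H(\Omega)$ be the space of $u\in L^2(\R^N)$ with $\E(u)<\infty$ and
$u=0$ a.e.\ outside $\Omega$. Note that $\E(u)=0$ forces $u=0$ in this space.
As in the usual proof of the fractional P\'olya--Szeg\H o inequality
\cite{AL,FS}, we write $\E$ as a superposition of bounded forms. Let
\begin{equation}\label{Er}
\E_r(u,w)=\frac12\iint_{|x-y|<r}(u(x)-u(y))(w(x)-w(y))\,dx\,dy
=|D_r|\ip uw-I_r(u,w).
\end{equation}
Since $K(z)=\int_{|z|}^\infty d\mu(r)$ with
$d\mu=c_{N,\sigma}(N+\sigma)r^{-N-\sigma-1}dr$, we have
\begin{equation}\label{sup}
\E(u,w)=\int_0^\infty\E_r(u,w)\,d\mu(r)
\end{equation}
if $u,w$ have finite energy, or if the integrand defining $\E(u,w)$ is
nonnegative. By \eqref{HLR},
\begin{equation}\label{PS}
\E_r(u^\#)\le\E_r(u)\quad\text{and}\quad\E(u^\#)\le\E(u)
\qquad\text{for }0\le u\in L^2 .
\end{equation}

\subsection{Solutions}

\begin{definition}
For $0\le f\in L^2(\Omega)$, a \emph{weak solution} of \eqref{P} is a function
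$0\le v\in H(\Omega)$ such that $B(v)\in L^2$ and
\begin{equation}\label{weak}
\E(v,\varphi)+\ip{B(v)}\varphi=\ip f\varphi
\qquad\text{for all }\varphi\in H(\Omega).
\end{equation}
For $0\le f\in L^1(\Omega)$, the \emph{solution} is the limit of the weak
solutions $v_n$ with data $f_n=\min(f,n)$.
\end{definition}

Weak solutions are unique and increase with the data, as one sees by testing
with the positive part of a difference. In particular $v_n$ is a nondecreasing
sequence. These are the solutions of \cite[Section 3]{SVV}. There they are
described through the extension, whose Dirichlet integral is a multiple of
$\E$, and integrable data are likewise approximated by bounded ones. Appendix
II gives some routine details on existence.

\section{Comparison of concentrations}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\Omega$ and $B$ be as in Section~\ref{sec:ell}, and let
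$0\le f\in L^1(\Omega)$. Let $v$ solve \eqref{P}, and let $V$ solve \eqref{Ps}
with $F=f^\#$. Then $V$ is rearranged and $v\prec V$.
\end{theorem}

The test function is provided by a lemma in which no equation appears.

\begin{lemma}\label{lem}
Let $v,V\in L^2(\R^N)$, with $v\ge0$ and $V$ rearranged. Then $v=p+\psi$, where
$p,\psi\ge0$, $p\prec V$, and
\begin{equation}\label{touch}
\E_r(p,\psi)\ge\E_r(V,\psi^\#)\quad\text{for all }r>0,\qquad
\ip{B(p)}\psi\ge\ip{B(V)}{\psi^\#}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\C$ be the closed convex hull in $L^2$ of $\C_0=\{g\ge0:g^\#\le V\}$. Let
$p$ be the point of $\C$ nearest to $v$, and put $\psi=v-p$. The conditions
$g\ge0$ and $g\prec V$ are closed and convex, and they hold on $\C_0$. Hence
they hold for $p$.

Multiplication by a measurable function with values in $[0,1]$ preserves
$\C_0$, and therefore $\C$. Thus $\min(p,v)$ belongs to $\C$. It is at least as
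near to $v$ as $p$ is, so it equals $p$. This shows that $\psi\ge0$.

The nearest point satisfies $\ip{g-p}\psi\le0$ for all $g\in\C$. So $p$
maximizes $\ip\cdot\psi$ on $\C$, and \eqref{sharp} gives
\begin{equation}\label{eq}
\ip p\psi=\ip V{\psi^\#}.
\end{equation}

Let $\gamma_n(t)=(nt-B(t))_+$. Since $B$ is concave, $\gamma_n$ is convex. As
$0\le\gamma_n(t)\le nt$, it is also nondecreasing and Lipschitz. For
$g\in\C_0$, the inequalities \eqref{HLR} give
\[
I_r(g,\psi)\le I_r(V,\psi^\#),\qquad
\ip{\gamma_n(g)}\psi\le\ip{\gamma_n(V)}{\psi^\#}.
\]
The left-hand sides are convex and $L^2$-continuous in $g$, so both
inequalities hold for $g=p$. Subtracting the first from $|D_r|$ times
\eqref{eq} gives the first claim in \eqref{touch}. Subtracting the second from
$n$ times \eqref{eq} gives the second claim with $B(t)$ replaced by
$nt-\gamma_n(t)=\min(nt,B(t))$. Now let $n\to\infty$ and use monotone
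convergence.
\end{proof}

\begin{proposition}\label{prop}
Let $v$ and $V$ be weak solutions of \eqref{P} and \eqref{Ps}, where
$f,F\in L^2$ and $f\prec F$. Then $V$ is rearranged and $v\prec V$.
\end{proposition}

\begin{proof}
(i) \emph{$V$ is rearranged.} This is the standard energy argument. By
\eqref{HLR}, we have $\ip FV\le\ip F{V^\#}$ and
$\ip{B(V)}{V^\#}\le\ip{B(V^\#)}{V^\#}=\ip{B(V)}V$. Testing \eqref{Ps} with
$V^\#-V$ therefore gives $\E(V,V^\#-V)\ge0$. By \eqref{PS},
\[
\E(V^\#-V)=\E(V^\#)-\E(V)-2\E(V,V^\#-V)\le0,
\]
so $V=V^\#$.

(ii) \emph{The test function is admissible.} Write $v=p+\psi$ as in
Lemma~\ref{lem}. The first inequality in \eqref{touch} reads
\begin{equation}\label{key}
\E_r(\psi)\le\E_r(v,\psi)-\E_r(V,\psi^\#).
\end{equation}
By Cauchy--Schwarz and \eqref{PS}, the right-hand side is at most
$(\E_r(v)^{1/2}+\E_r(V)^{1/2})\,\E_r(\psi)^{1/2}$. Hence
$\E_r(\psi)\le2\E_r(v)+2\E_r(V)$, and $\E(\psi)<\infty$ by \eqref{sup}. Since
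$0\le\psi\le v$, we obtain $\psi\in H(\Omega)$ and $\psi^\#\in H(\Omega^\#)$.

(iii) \emph{The test function vanishes.} Integrate \eqref{key} against $d\mu$
and use the two equations:
\[
\E(\psi)\le\E(v,\psi)-\E(V,\psi^\#)
=\big[\ip f\psi-\ip F{\psi^\#}\big]
+\big[\ip{B(V)}{\psi^\#}-\ip{B(v)}\psi\big].
\]
The first bracket is nonpositive by \eqref{cake}. The second is nonpositive by
\eqref{touch}, because $B(v)\ge B(p)$. Thus $\psi=0$ and $v=p\prec V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\min(f,n)^\#=\min(f^\#,n)$. By Proposition~\ref{prop}, the
corresponding weak solutions $V_n$ are rearranged, and
$\int_Ev_n\le\int_{E^\#}V_n$ for every $E$ of finite measure. Both sequences
increase, and monotone convergence ends the proof.
\end{proof}

\subsection{The case of equality}\label{sec:eq}

The next statement is \cite[Proposition 4.4]{SVV}, with the necessary
hypothesis $f\not\equiv0$ made explicit.

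\begin{proposition}\label{equal}
In Theorem~\ref{main}, assume that $\Omega$ is bounded, $f\not\equiv0$ and
$v^\#=V$. Then there is $b\in\R^N$ such that $v=V(\cdot-b)$ a.e., and
$\Omega=b+\Omega^\#$ up to a null set.
\end{proposition}

\begin{proof}
(i) \emph{An energy identity.} Put $u=\min(v,1)$ and $u_n=\min(v_n,1)$. Since
$\E(u_n)\le\E(v_n,u_n)\le\|f\|_1$, the sequence $u_n$ converges to $u$ weakly in
$H(\Omega)$. Test the equation for $v_n=u_n+(v_n-1)_+$ with $u$. As $u=1$
wherever $v_n>1$, we get
\[
\E(u_n,u)+\iint(v_n(x)-1)_+(1-u(y))K(x-y)\,dx\,dy+\ip{B(v_n)}u=\ip{f_n}u .
\]
The double integral is therefore bounded in $n$. Keeping only $y\notin\Omega$
in it shows that $v\in L^1$. We pass to the limit by weak convergence in the
first term and by monotone convergence in the others. The first two limits add
up to $\E(v,u)$, whose integrand is nonnegative, so
\[
\E(v,u)=\ip{f-B(v)}u .
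\]
In the same way, $\E(V,U)=\ip{f^\#-B(V)}U$ for $U=\min(V,1)$.

(ii) \emph{Equality in the Riesz inequality.} Since $v^\#=V$, we have $u^\#=U$,
$\ip vu=\ip VU$ and $\ip{B(v)}u=\ip{B(V)}U$. Hence, by \eqref{Er} and
\eqref{sup},
\[
\int_0^\infty\big(I_r(V,U)-I_r(v,u)\big)\,d\mu(r)
=\E(v,u)-\E(V,U)=\ip fu-\ip{f^\#}U\le0 .
\]
The integrand is nonnegative by \eqref{HLR}, so it vanishes for a.e.\ $r$.

(iii) \emph{Conclusion.} The rearranged function $V_1\le V$ is not identically
zero, because $f\not\equiv0$. Suppose that it vanished on an annulus in
$\Omega^\#$. A nonzero smooth $\varphi\ge0$ supported there would give
$\E(V_1,\varphi)=-\iint V_1(x)\varphi(y)K(x-y)\,dx\,dy<0$ and
$B(V_1)\varphi=0$, contradicting \eqref{weak}. Hence $V>0$ in $\Omega^\#$.
By (ii) and Lemma~\ref{moment} in Appendix I, $v=V(\cdot-b)$ for some $b$. So
the ball $b+\Omega^\#$ is contained in $\Omega$ up to a null set, and the two
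sets have the same measure.
\end{proof}

If $\Omega$ is the interior of its closure, for instance if it is smooth, then
there is no exceptional null set.

\subsection{Integrable data ordered by concentration}

The following variant contains the comparison between radial problems of
\cite[Theorem 4.5]{SVV}.

\begin{corollary}\label{cor}
Let $B(t)=ct$ with $c>0$, and let $f,F\in L^1$ satisfy $f\prec F$. Then $V$ is
rearranged and $v\prec V$.
\end{corollary}

\begin{proof}
Testing with $\min(v/\varepsilon,1)$ and letting $\varepsilon\to0$ gives
$c\|v\|_1\le\|f\|_1$ for weak solutions. So the solution map, which is linear
and positive, is continuous in $L^1$. Define a rearranged function $F_n\le n$ by
\[
\int_{D_r}F_n=\min\Big\{n|D_r|,\int_{D_r}F\Big\},\qquad r>0 .
\]
Then $\min(f,n)\prec F_n$ by \eqref{prec}. Moreover, $F_n$ is obtained by
averaging $F$ over a centered ball of measure at most $\|F\|_1/n$. Thus
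$F_n\to F$ in $L^1$, and $F_n$ vanishes outside $\Omega^\#$ for large $n$.
Apply Proposition~\ref{prop} to these data and pass to the limit.
\end{proof}

\section{The parabolic problem}\label{sec:par}

Let $\Omega$ be bounded, and consider
\begin{equation}\label{par}
u_t+(-\Delta)^{\sigma/2}u=f\ \text{ in }\Omega\times(0,\infty),\qquad
u=0\ \text{ outside }\Omega,\qquad u(0)=u_0,
\end{equation}
with nonnegative $u_0\in L^1(\Omega)$ and $f\in L^1(\Omega\times(0,\infty))$.
Its \emph{mild solution} \cite{CL} is the limit in $L^1(\Omega)$, as $h\to0$ and
$kh\to t$, of the functions $u_k$ defined by
\begin{equation}\label{ITD}
(-\Delta)^{\sigma/2}u_k+\frac{u_k}h=\frac{u_{k-1}}h+\frac1h\int_{(k-1)h}^{kh}f(t)\,dt
\ \text{ in }\Omega,\qquad u_k=0\ \text{ outside }\Omega .
\end{equation}
The method of \cite{Va} now yields \cite[Theorem 5.1]{SVV}.

\begin{theorem}
Let $u$ be the mild solution of \eqref{par}. Let $U$ be the mild solution in
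$\Omega^\#$ with integrable data $U_0$ and $F$, both rearranged in $x$. If
$u_0\prec U_0$ and $f(t)\prec F(t)$ for a.e.\ $t$, then
\[
u(t)\prec U(t)\quad\text{and}\quad\|u(t)\|_q\le\|U(t)\|_q
\qquad\text{for all }t>0,\ 1\le q\le\infty .
\]
\end{theorem}

\begin{proof}
The inequalities \eqref{prec} and the class of rearranged functions are
preserved by sums, time averages and $L^1$ limits. By induction,
Corollary~\ref{cor} applied to \eqref{ITD} shows that $U_k$ is rearranged and
$u_k\prec U_k$. Let $h\to0$. The norm inequalities follow from \eqref{cake} by
duality.
\end{proof}

For data of arbitrary sign the result applies to $|u|$, which is bounded by the
solution with data $|u_0|$ and $|f|$.

\section{Application: the fractional Faber--Krahn inequality}\label{sec:fk}

For bounded $\Omega$, the first eigenvalue of the restricted operator is
\[
\lambda_1(\Omega)=\min\{\E(\phi):\phi\in H(\Omega),\ \|\phi\|_2=1\}.
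\]
The minimum is attained by compactness, and since $\E(|\phi|)\le\E(\phi)$ it is
attained at some $\phi\ge0$. The following result is \cite[Theorem 6.1]{SVV}.

\begin{theorem}
We have $\lambda_1(\Omega)\ge\lambda_1(\Omega^\#)$, with equality if and only if
$\Omega$ is a ball up to a null set.
\end{theorem}

\begin{proof}
The function $\phi$ solves \eqref{P} with $B=0$ and $f=\lambda_1(\Omega)\phi$.
Let $V$ solve \eqref{Ps} with $F=f^\#$. Then $\phi\prec V$, and \eqref{cake}
gives
\[
1=\ip\phi\phi\le\ip V{\phi^\#}\le\|V\|_2 .
\]
Testing \eqref{Ps} with $V$, we find
\[
\lambda_1(\Omega^\#)\|V\|_2^2\le\E(V)=\lambda_1(\Omega)\ip V{\phi^\#}
\le\lambda_1(\Omega)\|V\|_2 .
\]
Together these prove the inequality. If equality holds, then
$\|V\|_2=\ip V{\phi^\#}=1$. Hence $V=\phi^\#$, and Proposition~\ref{equal}
applies. The converse follows from translation invariance.
\end{proof}

The inequality also follows at once from \eqref{PS}. That variational proof is
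well known (see \cite{BLP,SVV}), and we do not claim to shorten it.

\section{Appendices}

\noindent{\bf I. Two facts on rearrangements.} We first check \eqref{sharp}.
The inequality ``$\le$'' follows from \eqref{HLR}. For the converse, take a step
function $W=\sum_{i=1}^m a_i\chi_{D_{r_i}}\le V$ with $a_i>0$. Choose nested sets
$E_i$ with $|E_i|=|D_{r_i}|$ on which $\psi$ is largest, so that
$\int_{E_i}\psi=\int_{D_{r_i}}\psi^\#$. Then $g=\sum a_i\chi_{E_i}$ satisfies
$g^\#=W\le V$ and $\ip g\psi=\ip W{\psi^\#}$. Now let $W$ increase to $V$.

The second fact is a consequence of Lieb's strict rearrangement inequality
\cite[Theorem 3.9]{LL}. In the form that we need, it has an elementary proof.

\begin{lemma}\label{moment}
Let $v,u\ge0$ be nonzero integrable functions with bounded support. If
$I_r(v,u)=I_r(v^\#,u^\#)$ for a.e.\ $r>0$, then $v=v^\#(\cdot-b)$ a.e., where
$b$ is the barycenter of $u$.
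\end{lemma}

\begin{proof}
We may assume $\int v=\int u=1$. Then
\[
\int|x-b|^2v\,dx+\int|y-b|^2u\,dy=\iint|x-y|^2v(x)u(y)\,dx\,dy
=\int_0^\infty2r\,(1-I_r(v,u))\,dr .
\]
The same formula holds for $v^\#,u^\#$ with $b=0$. So the left-hand side equals
$\int|x|^2v^\#+\int|y|^2u^\#$. On the other hand,
$\int_E|x-b|^2\ge\int_{E^\#}|x|^2$ for every set $E$, with equality only if
$E=b+E^\#$ up to a null set. Integrating this over the superlevel sets of $v$
and $u$, we see that almost all of them must be balls centered at $b$.
\end{proof}

\noindent{\bf II. On the notion of solution.} If $u$ vanishes outside a set $S$
of finite measure, then
\begin{equation}\label{Poinc}
\E(u)\ge\int_Su(x)^2\int_{\R^N\setminus S}K(x-y)\,dy\,dx
\ge\Big(\int_{\R^N\setminus S^\#}K\Big)\|u\|_2^2 .
\end{equation}
For bounded $\Omega$, the weak solution is thus obtained by minimizing the
coercive convex functional $\frac12\E(u)+\int\!\int_0^{|u|}B-\ip fu$ on
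$H(\Omega)$. The condition $B(v)\in L^2$ follows from $B(t)\le B(1)(1+t)$. If
$f\in L^2$, then $\E(v-v_n)\le\ip{f-f_n}{v-v_n}$. By \eqref{Poinc}, the weak
solution then coincides with the limit of the $v_n$.

For $\Omega=\R^N$ and $f\in L^1\cap L^\infty$, the solution considered in
\cite{VV,SVV} has finite energy and satisfies $B(v)\in L^1\cap L^\infty$. It
also belongs to $L^2$, as our definition requires. Indeed,
$B(t)\ge B(1)\min(t,1)$ gives $\min(v,1)\in L^1$, and then \eqref{Poinc} applies
to $(v-1)_+$.

\section{Comments and extensions}

\noindent$\bullet$ The particular form of $\mu$ plays no role in
Proposition~\ref{prop}. The same proof applies to every nonzero radial
nonincreasing kernel with $\int\min(1,|z|^2)K(z)\,dz<\infty$. It is also enough
that $v$ be a subsolution. We have not treated the non-radial kernels of
\cite{FPV}.

\medskip\noindent$\bullet$ On irregular domains one may prefer the closure of
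$C_c^\infty(\Omega)$ to $H(\Omega)$. The test function $\psi$ is still
admissible. Indeed, if $w_j\in C_c^\infty(\Omega)$ converge to $v$, then the
functions $\min(\psi,(w_j)_+)$ have compact support in $\Omega$ and converge
weakly to $\psi$.

\medskip\noindent$\bullet$ Like the result of \cite{SVV}, Theorem~\ref{main}
compares $v$ with $V$, not $B(v)$ with $B(V)$. It therefore does not settle the
question on nonlinear parabolic equations raised in that paper.

{\small
\begin{thebibliography}{99}
\bibitem{AL} F. J. Almgren, E. H. Lieb, \emph{Symmetric decreasing
rearrangement is sometimes continuous}, J. Amer. Math. Soc. 2 (1989), 683--773.

\bibitem{BM} R. Ba\~nuelos, P. J. M\'endez-Hern\'andez, \emph{Symmetrization of
L\'evy processes and applications}, J. Funct. Anal. 258 (2010), 4026--4051.

\bibitem{Be} G. Besson, \emph{On symmetrization}, Appendix A in P. B\'erard,
Spectral Geometry: Direct and Inverse Problems, Lecture Notes in Math. 1207,
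Springer, 1986.

\bibitem{BLP} L. Brasco, E. Lindgren, E. Parini, \emph{The fractional Cheeger
problem}, Interfaces Free Bound. 16 (2014), 419--458.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem related to
the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007),
1245--1260.

\bibitem{CL} M. G. Crandall, T. M. Liggett, \emph{Generation of semi-groups of
nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971),
265--298.

\bibitem{dBV} G. di Blasio, B. Volzone, \emph{Comparison and regularity results
for the fractional Laplacian via symmetrization methods}, J. Differential
Equations 253 (2012), 2593--2615.

\bibitem{FPV} V. Ferone, G. Piscitelli, B. Volzone, \emph{Symmetrization results
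for general nonlocal linear elliptic and parabolic problems}, arXiv:2311.00632.

\bibitem{FV} V. Ferone, B. Volzone, \emph{Symmetrization for fractional elliptic
problems: a direct approach}, Arch. Ration. Mech. Anal. 239 (2021), 1733--1770.

\bibitem{FS} R. L. Frank, R. Seiringer, \emph{Non-linear ground state
representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008),
3407--3430.

\bibitem{Ga} G. Galiano, \emph{Symmetrization in nonlocal diffusion problems},
arXiv:2208.14735.

\bibitem{HSU} H. Hess, R. Schrader, D. A. Uhlenbrock, \emph{Domination of
semigroups and generalization of Kato's inequality}, Duke Math. J. 44 (1977),
893--904.

\bibitem{LSW} D. Lenz, M. Schmidt, M. Wirth, \emph{Domination of quadratic
forms}, arXiv:1711.07225.

\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc.,
2001.

\bibitem{Ou} E. M. Ouhabaz, \emph{Invariance of closed convex sets and
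domination criteria for semigroups}, Potential Anal. 5 (1996), 611--625.

\bibitem{Ry} J. V. Ryff, \emph{Orbits of $L^1$-functions under doubly stochastic
transformations}, Trans. Amer. Math. Soc. 117 (1965), 92--100.

\bibitem{SVV} Y. Sire, J. L. V\'azquez, B. Volzone, \emph{Symmetrization for
fractional elliptic and parabolic equations and an isoperimetric application},
Chin. Ann. Math. Ser. B 38 (2017), 661--686. Statements are numbered as in
arXiv:1506.07199.

\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann.
Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{Va} J. L. V\'azquez, \emph{Sym\'etrisation pour $u_t=\Delta\varphi(u)$
et applications}, C. R. Acad. Sci. Paris S\'er. I Math. 295 (1982), 71--74.

\bibitem{VV} J. L. V\'azquez, B. Volzone, \emph{Symmetrization for linear and
nonlinear fractional parabolic equations of porous medium type}, J. Math. Pures
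Appl. 101 (2014), 553--582.
\end{thebibliography}
}

\end{document}
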